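\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Lscr}{\mathcal{L}}

\begin{document}

\title{An Erd\H{o}s--P\'osa theorem for uncrossable cycle families\\ in arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every uncrossable family of cycles, in every graph, has the quarter-integral Erd\H{o}s--P\'osa property: it contains $k$ cycles that use each vertex at most four times, or it can be hit by a number of vertices that depends only on $k$.
If a vertex may be used six times, this number is polynomial in $k$.
Both results also hold for edges.
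The earlier theorems on general uncrossable families need a graph embedded in a fixed surface.

The proof shows that the transversal number, the value of the packing LP and the packing number with congestion six are polynomially related.
It uses only one half of the uncrossing axiom.
Thus a single argument covers odd cycles, directed cycles, unbalanced cycles in biased graphs, and the Disjoint Paths Problem in undirected graphs and in acyclic digraphs.
\end{abstract}

\section{Introduction}

Let $\Cscr$ be a family of cycles in a graph $G=(V,E)$. We ignore edge directions unless they are used to define $\Cscr$.
A \emph{packing with congestion $c$} is a multiset of members of $\Cscr$ such that each vertex lies on at most $c$ of them.
Write $\nu_c$ for its maximum size, and $\tau$ for the minimum number of vertices that meet all members.
The fractional relaxation of cycle packing is
\begin{equation}\label{eq:lp}
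\nu^* := \max \Big\{ \sum_{C\in\Cscr}x_C : \sum_{C\ni v}x_C\le 1 \ (v \in V),\ x\ge 0 \Big\}.
\end{equation}
We have $\nu_c/c\le\nu^*\le\tau$. Converse inequalities need an assumption on $\Cscr$.

\begin{definition}
An \emph{ear} of a cycle $C$ is a path with two distinct ends on $C$ that has no other vertex and no edge on $C$.
The family $\Cscr$ is \emph{weakly uncrossable} if, whenever $C_1,C_2\in\Cscr$ and $P\subseteq C_2$ is an ear of $C_1$, one of the two cycles of $C_1+P$ through $P$ belongs to $\Cscr$.
\end{definition}

The \emph{uncrossable} families of Goemans and Williamson~\cite{GW} satisfy an additional requirement: the edges of $C_1$ and $C_2$ left over by the new cycle also contain a member.
For these families, Schlomberg, Thiele and Vygen~\cite{STV} bounded the integrality gap of~\eqref{eq:lp} by a constant in planar graphs and on each fixed orientable surface.
Schlomberg~\cite{Sch} reduced the planar constant to less than $3.5$.
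These arguments uncross an LP solution with respect to the embedding and then count using Euler's formula.

Without a restriction on $G$, even $\nu_1=1$ does not bound $\nu^*$, as Reed's Escher walls show for odd cycles~\cite{Reed}.
Our main result is that a small constant congestion removes the need for any such restriction.

\begin{theorem}\label{thm:main}
Let $\Cscr$ be a weakly uncrossable family of cycles in an arbitrary graph, and let $k$ be a positive integer.
\begin{enumerate}
\item[(a)] $\tau\le 2\cdot10^6\,(\nu^*)^3$.
\item[(b)] If $\nu^*\ge(3k)^{25}$, then $\nu_6\ge k$.
\item[(c)] If $\nu^*\ge g(k)$, then $\nu_4\ge k$, where $g(k)=2^{2^{O(k)}}$ depends only on $k$.
\end{enumerate}
The same holds when packings, transversals and the LP refer to edges instead of vertices.
\end{theorem}

\subsection{The Erd\H{o}s--P\'osa property}

Erd\H{o}s and P\'osa~\cite{EP} bounded $\tau$ by a function of $\nu_1$ for the family of all cycles.
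A bound in terms of $\nu_c$ is called the \emph{$1/c$-integral Erd\H{o}s--P\'osa property}.
Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:ep}
There is a function $f$ such that every weakly uncrossable family of cycles contains $k$ cycles with congestion four or has a transversal of size at most $f(k)$.
For congestion six one can take $f(k)=2\cdot10^6(3k)^{75}$.
Both statements hold for vertices and for edges.
\end{corollary}

Congestion one is impossible. We do not know whether congestion two always suffices.
We have not optimized the exponents, we make no claims on running time, and we do not improve the planar constant of~\cite{Sch}.

\subsection{New Techniques}

For part~(a) we repeatedly cut a shortest member, together with all its nearly shortest local variants.
Each cut increases the distances between many pairs of vertices, and this can happen only a bounded number of times.
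The accounting is inspired by Gupta's rounding for directed multicut~\cite{Gupta}.

For parts~(b) and~(c) we replace laminarity by a metric property.
For suitable edge lengths, an optimum LP solution is supported on shortest members, and these can exchange short subpaths freely.
We sample $k$ of them, as in randomized rounding~\cite{RT}.
Sampling alone gives a congestion that depends on $|V|$, so we reroute each sampled cycle along other members.
Its \emph{light} parts are met by so little LP value that they contribute congestion at most two.
Its \emph{heavy} parts have many disjoint alternatives.

It remains to choose among these alternatives.
Our Structure Lemma~\ref{lem:structure} rearranges them so that only polynomially many vertices matter, which gives~(b).
It builds on the alternating-path arguments that bound the mergings of linkages in acyclic digraphs~\cite{LSB,Han} and of two linkages in undirected graphs~\cite{CC}.
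For~(c) we instead insert the heavy parts one at a time, sacrificing most of the earlier alternatives at each step.

\subsection{Examples of weakly uncrossable families}

The standard uncrossable families are all cycles, odd cycles, directed cycles, and the cycles containing exactly one demand edge~\cite{STV}.
Each has its own theory, with better parameters than ours.
Odd cycles have the half-integral Erd\H{o}s--P\'osa property~\cite{Reed}, and satisfy $\tau\le4\nu_1$ in planar graphs~\cite{PS}.
For directed cycles, see the fractional bound in~\cite{Sey}, the integral theorem in~\cite{RRST}, and the polynomial quarter- and half-integral bounds in~\cite{MMPRS}.
Undirected multiflows can be rounded with constant congestion and polylogarithmic loss~\cite{CL,CE}.
Corollary~\ref{cor:ep} shows that one exchange axiom accounts for the bounded-congestion duality common to these results.

A family is also weakly uncrossable if no theta subgraph contains exactly one of its members.
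These are the unbalanced cycles of \emph{biased graphs}.
They include non-null cycles in group-labelled graphs, for which half-integral theorems are known~\cite{HJW,LRS}.
Our result needs no group.

Finally, take an acyclic digraph with demand pairs $(s_i,t_i)$, $s_i\ne t_i$, and add the demand arcs $(t_i,s_i)$.
Let $\Cscr$ consist of the directed cycles with exactly one demand arc.
Suppose $P\subseteq C_2$ is an ear of $C_1$, directed from $u$ to $v$.
By acyclicity, $u$ precedes $v$ on the demand path of $C_1$ if and only if $P$ has no demand arc.
In both cases $P$ and the directed $v$--$u$ path in $C_1$ form a member. Hence:

\begin{corollary}
An acyclic digraph with any set of demand pairs has $k$ demand paths with congestion six, or a set of $O(k^{75})$ vertices meeting all demand paths.
\end{corollary}

The rounding results for this problem that we know of lose a factor depending on $|V|$.
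Measured in $|V|$, a polynomial loss is unavoidable for directed routing with constant congestion~\cite{CGKT}.

\section{Preliminaries}

Graphs are finite and may have parallel edges. Loops can be subdivided, so we exclude them.
We write $P[u,v]$ for a subpath of a path $P$.
Two distinct vertices of a cycle divide it into two paths, called \emph{arcs}.
From now on $\Cscr$ is nonempty and weakly uncrossable.
Note that the members contained in any subgraph again form a weakly uncrossable family.

The first lemma is a one-sided analogue of the strong uncrossing property in~\cite{STV}.

\begin{lemma}\label{lem:shortcut}
Let $C\in\Cscr$, and let $D$ be a subpath of a member, with distinct ends $z,z'$ on $C$.
Then $A\cup D$ contains a member for one of the two $z$--$z'$ arcs $A$ of $C$.
\end{lemma}
\begin{proof}
We use lexicographic induction on $(|E(D)|,|E(C)\setminus E(D)|)$.
The case $D\subseteq C$ is clear.
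Otherwise $D$ contains an ear $P$ of $C$, with ends $w,w'$ in this order along $D$.
Let $K,B$ be the $w$--$w'$ arcs of $C$, named so that $C_1:=K+P\in\Cscr$.

If $z,z'\in K$, apply induction to $C_1$ and $D$. This is possible because $B\not\subseteq D$.
Each $z$--$z'$ arc of $C_1$ lies in the union of $D$ and a $z$--$z'$ arc of $C$, so we are done.

If both $z$ and $z'$ are inner vertices of $B$, one $z$--$z'$ arc of $C$ contains $K$. Together with $D$ it contains $C_1$.

By symmetry we may now assume that $z$ is an inner vertex of $B$ and $z'\in K$.
Apply induction to $C_1$ and the shorter path $D[w,z']$.
The relevant arcs of $C_1$ are $K[w,z']$ and $P+K[w',z']$.
Again each lies in the union of $D$ and a $z$--$z'$ arc of $C$.
\end{proof}

\begin{definition}\label{def:geodesic}
Let $\Sscr$ be a family of cycles, all of length $1$ with respect to positive edge lengths $\ell$.
A \emph{short path} is a subpath of a member of $\Sscr$ of length less than $\frac12$, possibly a single vertex.
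We call $\Sscr$ \emph{geodesic} if, whenever a short path $D$ has distinct ends on $C\in\Sscr$, one arc $B$ of $C$ between these ends satisfies $\ell(B)=\ell(D)$ and $C-B+D\in\Sscr$.
\end{definition}

The arc $B$ is necessarily the shorter of the two.

\begin{lemma}\label{lem:geodesic}
The LP~\eqref{eq:lp} has an optimum solution supported on a geodesic subfamily of $\Cscr$.
\end{lemma}
\begin{proof}
Among the optimum solutions choose $x$ minimizing $\sum_C|E(C)|x_C$.
LP duality gives $y\in\mathbb R^V_{\ge0}$ and $\lambda$ such that $|E(C)|+y(V(C))\ge\lambda$ for all $C\in\Cscr$, with equality on the support of $x$.
In particular $\lambda>0$.
Set $\ell(uv):=(1+(y_u+y_v)/2)/\lambda$.
All members have length at least $1$. Let $\Sscr$ consist of those of length exactly $1$.

Let $D\subseteq C'\in\Sscr$ be a short path with distinct ends on $C\in\Sscr$.
Take $A$ from Lemma~\ref{lem:shortcut} and put $B:=C-A$.
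Then $\ell(A)+\ell(D)\ge1$, so $\ell(B)\le\ell(D)$.
Apply the same lemma to $C'$ and $B$.
Since $B\cup D$ is too short to contain a member, $B\cup(C'-D)$ contains one, and so $\ell(B)\ge\ell(D)$.
Thus $\ell(A)+\ell(D)=1$. As lengths are positive, the member contained in $A\cup D$ equals $A+D$.
\end{proof}

\section{Bounding the transversal number}\label{sec:transversal}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $t:=\nu^*\ge1$, and let $y\in\mathbb R^V_{\ge0}$ be an optimum dual solution to~\eqref{eq:lp}.
In this section we use the lengths $\ell(uv):=(y_u+y_v)/2$, so every member has length at least $1$.
Put $a:=1/60$ and delete the at most $60t$ vertices with $y_v>a$.
All remaining edges have length at most $a$.

We delete further vertices in rounds.
For distinct $z,z'\in V$, let $\delta(z,z')$ be the minimum of $1$ and the lengths of all $z$--$z'$ subpaths of surviving members.
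Deletions never decrease $\delta$. The potential
\[
\Phi:=\sum_{(z,z'):\,z\ne z'}y_zy_{z'}\,\delta(z,z')
\]
lies in $[0,t^2]$.
We show that, as long as a member survives, we can increase $\Phi$ by $8a^3$ by deleting at most $t/a$ vertices.
This gives $\tau\le60t+t^3/(8a^4)\le2\cdot10^6t^3$.

\smallskip\noindent\emph{Variants.}
Work in the current graph, and let $C$ be a shortest member.
Choose a $u$--$v$ subpath $W$ of $C$ with $24a\le\ell(W)<25a$.
Put $R:=C-W$, and let $p(w):=\ell(W[u,w])$ for $w\in W$.
A \emph{variant} is a $u$--$v$ path $Q$ with $R+Q\in\Cscr$ and $\ell(Q)\le\ell(W)+a$.
If two variants $Q,Q'$ contain $w$, then
\begin{equation}\label{eq:switch}
R\cup Q'[u,w]\cup Q[w,v]\quad\text{contains a member.}
\end{equation}
For $w\ne u$ this is Lemma~\ref{lem:shortcut} for $R+Q$ and $Q'[u,w]$: the other arc is excluded because $\ell(Q[u,w])+\ell(Q'[u,w])<52a<1$.

For a vertex $w$ on some variant, let $d(w)$ be the minimum of $\ell(Q[u,w])$ over the variants $Q$ through $w$.
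By~\eqref{eq:switch} and the choice of $C$, we have $d=p$ on $W$.
Define
\[
Z_r:=\{w: d(w)-y_w/2<r\le d(w)+y_w/2\}.
\]
By averaging, there is $r\in[14a,15a]$ with $|Z_r|\le t/a$. We delete this set.

\smallskip\noindent\emph{Every variant $Q$ meets $Z_r$.}
Call $w$ \emph{early} if $d(w)+y_w/2<r$. Then $u$ is early and $v$ is not.
Let $w$ be the last early vertex of $Q$, and $w'$ its successor.
Choose a variant $Q'$ attaining $d(w)$.
All vertices of $Q'[u,w]$ are early, so $Q'[u,w]+Q[w,v]$ is a path.
It is no longer than $Q$, and by~\eqref{eq:switch} it is a variant.
Hence $d(w')-y_{w'}/2\le d(w)+y_w/2<r$. As $w'$ is not early, $w'\in Z_r$.

\smallskip\noindent\emph{The potential increases.}
Let $A_1$ and $A_2$ be the sets of vertices of $W$ with $p$-value in $[10a,13a]$ and in $[16a,19a]$, respectively.
The intervals $[p(w)-y_w/2,\,p(w)+y_w/2]$, $w\in W$, have length at most $a$ and cover $[0,24a]$. Hence $y(A_1),y(A_2)\ge2a$.
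Fix $z\in A_1$ and $z'\in A_2$. The paths $W[u,z]$ and $W[z',v]$ avoid $Z_r$.
Before the deletion, $\delta(z,z')\le p(z')-p(z)\le9a$.
It suffices to show that afterwards $\delta(z,z')\ge p(z')-p(z)+a$.

Otherwise a member avoiding $Z_r$ has a $z$--$z'$ subpath $D$ with $\ell(D)<p(z')-p(z)+a\le10a$.
If $w\ne z$ lies on both $D$ and $C$, then Lemma~\ref{lem:shortcut} and the choice of $C$ show that a $z$--$w$ arc of $C$ has length at most $\ell(D[z,w])<10a$.
Thus $D$ has no vertex on $R$.
Since $D\cup W[z,z']$ is too short to contain a member, Lemma~\ref{lem:shortcut} gives one in
\[
R\cup W[u,z]\cup D\cup W[z',v].
\]
The last three paths have total length less than $\ell(W)+a<1$.
So this member uses an edge of $R$, and therefore all of $R$.
The rest of it is a variant avoiding $Z_r$, a contradiction.
\end{proof}

\section{Bounding the integrality gap}\label{sec:gap}

For parts~(b) and~(c) we use only the conclusion of Lemma~\ref{lem:geodesic}.
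Fix a geodesic family $\Sscr$ and a fractional packing $x$ of value $t$ supported on it.

\subsection{Routes}

Let $P$ be a short path from $a$ to $b$, and fix $C\in\Sscr$ containing it.
A \emph{route} for $P$ is an $a$--$b$ path $Q$ with $C-P+Q\in\Sscr$.
If $P$ is a single vertex, it is its only route.
All routes for $P$ are short paths of length $\ell(P)$.
Let $H_P$ be the union of the routes, each directed from $a$ to $b$.

\begin{lemma}\label{lem:routes}
Let $Q$ be a route for $P$, and let $u,v$ be distinct vertices of $Q$.
\begin{enumerate}
\item[(i)] Replacing $Q[u,v]$ by any short $u$--$v$ path gives a route.
Every member of $\Sscr$ through $u$ and $v$ contains such a path.
\item[(ii)] A vertex $z$ has the same distance $\theta_P(z)$ from $a$ along all routes containing it.
The digraph $H_P$ is acyclic, and its directed $a$--$b$ paths are exactly the routes.
In particular, all directed paths in $H_P$ are short.
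\end{enumerate}
\end{lemma}
\begin{proof}
The path $Q[u,v]$ is the shorter $u$--$v$ arc of $C-P+Q$.
Both claims in~(i) therefore follow from Definition~\ref{def:geodesic}.
By~(i), if routes $Q,Q'$ meet in $z$, then $Q'[a,z]+Q[z,b]$ is a route.
Comparing lengths shows that $\theta_P$ is well defined. It increases strictly along every edge of $H_P$.
Repeated switching shows, one edge at a time, that every directed path from $a$ is an initial segment of a route.
\end{proof}

Every $C\in\Sscr$ has two vertex-disjoint short subpaths that cover $V(C)$.
To find them, take a maximal initial path that is short and omits a vertex, and the path through the remaining vertices.
We call these the \emph{pieces} of $C$.
By applying Definition~\ref{def:geodesic} twice, replacing both pieces by routes gives a member of $\Sscr$.

The next lemma is our rerouting procedure.
A \emph{guide} is a member of $\Sscr$, a short path, or the empty set.

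\begin{lemma}\label{lem:ride}
Let $P$ be a short path, and let $1\le s\le T$ with $s$ integral.
Let $\pi$ be a distribution on guides under which each vertex is contained in the guide with probability at most $1/T$.
There is a random procedure that produces a route $Q$ for $P$, at most $s$ subpaths of $P$ called \emph{zones}, and at most $s$ \emph{used} guides, such that:
\begin{enumerate}
\item[(i)] $Q$ contains a subpath of each used guide, called a \emph{ride}, and all other vertices of $Q$ lie in zones;
\item[(ii)] the guides meeting any given zone have $\pi$-measure at most $3/s$;
\item[(iii)] each vertex lies on a used guide with probability at most $s^2/T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $P=v_0\dots v_n$ and start with $i:=0$.
If the guides meeting $P[v_i,v_n]$ have measure less than $2/s$, make this path a zone, append it to $Q$ and stop.

Otherwise the next zone is the minimal path $P[v_i,v_j]$ met by guides of measure at least $2/s$.
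This measure is at most $2/s+1/T\le3/s$.
Call the guides meeting the zone \emph{candidates}.
The \emph{reach} of a candidate is the largest index of a vertex of $P$ on it.
Let $h$ be largest such that the candidates of reach at least $h$ have measure at least $1/s$.
Choose one of these according to $\pi$ conditioned on this set, and let $h'$ be its reach.
Follow $P$ from $v_i$ to its first vertex on the chosen guide.
Then follow a short path in the guide to $v_{h'}$; this is the ride.
Stop if $h'=n$. Otherwise move to $v_{h'+1}$ and repeat with $i:=h'+1$.

By Lemma~\ref{lem:routes}, the result is a directed $v_0$--$v_n$ path in $H_P$, and hence a route.
The candidates of reach at most $h$ have measure greater than $1/s$, and none of them meets $P$ after $v_{h'}$.
So there are at most $s$ iterations.
In each of them, given the past, the chosen guide contains a fixed vertex with probability at most $s/T$.
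\end{proof}

\subsection{Bundles}

A \emph{marked route} is a route whose vertices are each marked \emph{light} or \emph{heavy}.
Its \emph{runs} are its maximal subpaths of heavy vertices.
A \emph{bundle of order $L$} for $P$ consists of $L$ marked routes such that every vertex is heavy on at most one of them.

It is useful to view a bundle as a flow.
Form an acyclic network with a light and a heavy copy of every vertex of $H_P$.
For each edge of $H_P$, join both copies of its tail to both copies of its head.
Join a source to the copies of the first vertex of $P$, and the copies of its last vertex to a sink.
Heavy copies have capacity $1$, and all other capacities are infinite.
Source--sink paths correspond to marked routes.
Thus every bundle gives an integral flow, and every integral flow decomposes into a bundle.

\begin{lemma}\label{lem:flow}
Suppose a random marked route for $P$ always has at most $r$ runs, and each vertex is heavy on it with probability at most $1/(2L)$.
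Then $P$ has a bundle of order $L$ with at most $2r$ runs per route, in which a vertex receives a mark only if it has that mark with positive probability.
\end{lemma}
\begin{proof}
Restrict the network to the copies that occur with positive probability.
Give cost $1$ to the edges that enter a heavy copy from a light copy or from the source.
The distribution, scaled by $2L$, is a feasible flow of value $2L$ and cost at most $2Lr$.
Hence there is an integral such flow.
At least $L$ of its $2L$ routes have at most $2r$ runs.
\end{proof}

For the rest of the paper put
\[
m:=2k,\qquad s:=3m^3=24k^3 .
\]

\begin{lemma}\label{lem:bundles}
If $t\ge4s^2L$, there are $C_1,\dots,C_k\in\Sscr$ and bundles of order $L$ for their $m$ pieces, with at most $2s$ runs per route, such that each vertex is light in at most two of the bundles.
\end{lemma}
\begin{proof}
Sample $C_1,\dots,C_k$ independently from $\pi:=x/t$.
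Let $Y$ be the set of vertices that lie on $C_i$ for at least three indices $i$.
Apply Lemma~\ref{lem:ride} to each piece, with this $\pi$, with $T=t$ and with fresh randomness.
Mark the rides heavy and all other vertices light. This gives at most $s$ runs.

A piece \emph{fails} if one of its zones meets $Y$.
In that case the zone meets two of the other sampled cycles, and these are independent of the zones.
So a piece fails with probability at most $s\binom k2(3/s)^2\le 9k^2/(2s)$.
The sum over all pieces is less than $1/2$.
We can therefore fix $C_1,\dots,C_k$ so that each piece fails with conditional probability at most $1/2$.

Condition each piece on not failing.
Every vertex is now heavy with probability at most $2s^2/t\le1/(2L)$, and Lemma~\ref{lem:flow} gives a bundle.
Its light vertices lie on its piece and outside $Y$.
The two pieces of a cycle are disjoint, so the last assertion follows.
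\end{proof}

If we choose one route from each bundle, we obtain $k$ members of $\Sscr$ in which light vertices contribute congestion at most two.
It remains to control the heavy vertices.

\subsection{Congestion six}

For vertex sets with $|A|=|B|$, an \emph{$A$--$B$ linkage} consists of $|A|$ vertex-disjoint directed paths from $A$ to $B$.
We call its paths \emph{lanes}.
The following Structure Lemma is proved in Section~\ref{sec:structure}.

\begin{lemma}\label{lem:structure}
Let $P_1,\dots,P_m$ be short paths and $p\ge1$.
Suppose each $H_{P_i}$ has an $A_i$--$B_i$ linkage with at most $p$ lanes.
Then we can choose these linkages and a set $X$ of at most $13m^2p^4$ vertices such that any lanes with a common vertex have a common vertex in $X$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $L:=2m^7s^4$. Then $4s^2L=5832\,m^{25}\le(3k)^{25}$, so Lemma~\ref{lem:bundles} applies.
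The runs of each bundle form a linkage with at most $p:=2sL$ lanes.
Replace these linkages by those of Lemma~\ref{lem:structure}.
In each network this preserves the flow entering and leaving the set of heavy copies.
So we again obtain bundles of order $L$, with the same light vertices, whose runs are the new lanes.

Choose one route from each bundle, uniformly and independently.
If a vertex is heavy on five chosen routes, then so is a vertex of $X$.
This has probability at most
\[
|X|\binom m5L^{-5}\le\frac{13\cdot16\,m^7s^4}{120\,L}<1 .
\]
Hence some choice has congestion at most $2+4=6$.
\end{proof}

\section{Proof of the Structure Lemma}\label{sec:structure}

Write $H_i:=H_{P_i}$ and $\theta_i:=\theta_{P_i}$.
Let $P$ be a directed path in $H_i$ and $Q$ a directed path in $H_j$, with at least two common vertices.
The \emph{stretch} of $P$ with $Q$ is the subpath of $P$ from the first to the last common vertex.
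By Lemma~\ref{lem:routes}(i), this stretch lies on a route for $P_j$.
Thus it, or its reverse, is a directed path in $H_j$.
We set the \emph{sign} $\sigma(P,Q)$ to $+1$ in the first case and to $-1$ in the second.
The sign says whether $P$ and $Q$ visit their common vertices in the same or in the opposite order. In particular it is symmetric.

We first treat two linkages. All unions are taken as undirected graphs.

\begin{lemma}\label{lem:two}
Let $U\subseteq E$.
Choose a red $A_i$--$B_i$ linkage in $H_i$ and a blue $A_j$--$B_j$ linkage in $H_j$, using only edges of $U$, so that their union has as few edges as possible.
Then the union has at most $20p^4$ vertices of degree at least three.
\end{lemma}
\begin{proof}
A \emph{merge} is a component of the intersection of the two linkages.
It is a common subpath of one red and one blue lane, which we call its \emph{pair}.
Every vertex of degree at least three is an end of a merge, so it suffices to bound the number of merges by $10p^4$.

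Call a merge \emph{regular} if it is neither the first nor the last merge of its pair, and give it the sign of that pair.
At most $2p^2$ merges are irregular.
A \emph{connector} is the part of a lane between two consecutive merges on it.
It has at least one edge, and it has no edge and no inner vertex on the other linkage.
A connector between regular merges lies in the stretches of both of their pairs.
Hence these two merges have the same sign.
If the sign is $+1$, the connector is a directed path in both $H_i$ and $H_j$.

We show that at most $4p^4$ regular merges have sign $+1$.
Reversing $P_j$ then gives the same bound for sign $-1$, and completes the proof.

For a regular merge $M$ of sign $+1$, let $N$ be its successor on its red lane.
If $N$ is regular, let $M'$ be the predecessor of $N$ on its blue lane.
If $M'$ is also regular, define $\varphi(M):=M'$.
The partial map $\varphi$ is injective and preserves the sign. It is undefined for at most $4p^2$ of these merges.
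We claim that $M$ and $\varphi^n(M)$ never have the same pair for $n\ge1$.
This implies that the orbits of $\varphi$ are at most $4p^2$ paths, each with at most $p^2$ merges, as required.

Suppose that $M_0$ and $M_n$ have the same pair $(P,Q)$, where $M_h=\varphi(M_{h-1})$ for $1\le h\le n$.
Let $e_h$ be the red connector from $M_{h-1}$ to its red successor $N_h$, and let $f_h$ be the blue connector from $M_h$ to $N_h$.
Regard each linkage as a flow with unit vertex capacities, by splitting each vertex into an entry and an exit.

First suppose that $M_n$ equals $M_0$ or follows it on $Q$.
Start at the exit of the last vertex of $M_0$.
For $h=1,\dots,n$, go forwards along $e_h$ and backwards along $f_h$.
Then return to the start backwards along $Q$.
This is a closed walk in the residual network of the blue flow in $H_j$.
It contains a directed cycle through $e_1$.
After $e_1$ this cycle must go backwards along the last edge of $f_1$, because the first vertex of $N_1$ is saturated.
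Augmenting along the cycle gives a new blue linkage within the old union that avoids this edge.
The edge is not red, so this contradicts minimality.

Otherwise $M_n$ precedes $M_0$ on $Q$, and hence also on $P$, since the sign is $+1$.
Start at the exit of the last vertex of $M_n$.
For $h=n,\dots,1$, go forwards along $f_h$ and backwards along $e_h$.
Then return to the start backwards along $P$.
This is a closed walk in the residual network of the red flow in $H_i$, and we obtain the same contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Choose linkages $\Lscr_1,\dots,\Lscr_m$ whose union $U$ has as few edges as possible.
Call an edge $e$ of $U$ \emph{$i$-critical} if every $A_i$--$B_i$ linkage of $H_i$ within $U$ uses $e$.
By minimality, each edge of $U$ is $i$-critical for some $i$.

Let $X$ consist of the ends of all lanes and the vertices of degree at least three in $U$.
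Lanes through a vertex outside $X$ continue together until they reach $X$.
So it remains to bound $|X|$.

Call a vertex \emph{exceptional} if it is an end of a lane, or the first or last common vertex of two lanes.
There are at most $2mp+m^2p^2$ such vertices.
For each $i<j$, let $U_{ij}$ be a union as in Lemma~\ref{lem:two}, chosen within $U$.
We show that every non-exceptional $v\in X$ has degree at least three in some $U_{ij}$.
This gives
\[
|X|\le2mp+m^2p^2+\tbinom m2\,20p^4\le13m^2p^4 .
\]

First we prove that any three lanes $P,Q,S$ through $v$ satisfy
\begin{equation}\label{eq:signs}
\sigma(P,Q)\,\sigma(Q,S)\,\sigma(S,P)=1 ,
\end{equation}
where $\sigma(P,P):=1$. We may assume that the lanes are distinct.
For each two of them, consider the distance along them from $v$ to the nearer end of their stretch. It is positive.
Say it is smallest for $P$ and $Q$, and is attained at their common vertex $u$.
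If $\xi\ne0$ is the signed distance from $v$ to $u$ along $P$, then the signed distance along $Q$ is $\sigma(P,Q)\xi$.
By our choice, $u$ lies in the stretch of $P$ with $S$ and in the stretch of $Q$ with $S$.
For $S\in\Lscr_h$ we therefore have
\[
\sigma(S,P)\,\xi=\theta_h(u)-\theta_h(v)=\sigma(S,Q)\,\sigma(P,Q)\,\xi ,
\]
which proves~\eqref{eq:signs}.

For every $i$ such that $\Lscr_i$ passes through $v$, all edges of $U$ at $v$ belong to $H_i$, because they lie in stretches.
So $H_i$ divides them into two \emph{sides}, entering and leaving.
By~\eqref{eq:signs}, this partition is the same for all such $i$, up to exchanging the sides.
Since $v$ has degree at least three, two edges $e,e'$ lie on the same side.
Let $e$ be $i$-critical and $e'$ be $j$-critical.
A linkage uses at most one edge on each side, so $i\ne j$.
The graph $U_{ij}$ contains both $e$ and $e'$.
As $v\notin A_i\cup B_i$, its lane in $H_i$ through $e$ also uses an edge on the other side of $v$.
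Thus $v$ has degree at least three in $U_{ij}$.
\end{proof}

\section{Improving the congestion to four}

\subsection{The vertex version}

We keep the notation of Section~\ref{sec:gap} and put $r:=4s$.
Call a collection of bundles \emph{sparse} if each vertex is heavy in at most two of them.
The runs of a sparse collection make good guides: a discarded run automatically avoids every vertex where two remaining runs meet.

\begin{lemma}\label{lem:insert}
Let $L\ge1$ be an integer, $q:=18r^3m^2L^2$ and $N:=8q^2L$.
Suppose that $j<m$ pieces have a sparse collection of bundles of order $N$ with at most $r$ runs per route.
Suppose that a further piece has a bundle of order $N$ with at most $r/2$ runs per route.
Then all $j+1$ pieces have a sparse collection of bundles of order $L$ with at most $r$ runs per route, and no piece acquires a new light vertex.
\end{lemma}
\begin{proof}
List the runs of the first $j$ bundles, and add empty guides until the list has $n:=rmN$ entries.
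Let $\pi$ be uniform on this list. Each vertex lies on at most two entries.

Choose a uniformly random route from the last bundle.
Apply Lemma~\ref{lem:ride} to each of its runs, with the distribution $\pi$, with $T=n/2$ and with $q$ in place of $s$.
Replace each run by the resulting path, and mark that whole path heavy.
By Lemma~\ref{lem:routes}(i) we get a marked route $Q$ with at most $r/2$ runs and no new light vertex.
Each vertex is heavy on $Q$ with probability at most
\[
\frac1N+r\cdot\frac{2q^2}{n}\le\frac{2q^2}{N}.
\]

Independently, \emph{keep} $L$ uniformly random routes from each of the first $j$ bundles.
Let $F$ be the set of vertices that are heavy on two kept routes.
Suppose a heavy vertex of $Q$ lies in $F$.
If it is on a ride, then by sparseness the used guide is a run of a kept route.
This happens with probability at most $rqL/N\le1/4$.
Otherwise it is in a zone, and that zone meets two kept runs from different bundles.
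There are at most $rq$ zones, and each meets at most $3n/q$ runs.
So this happens with probability at most
\[
rq\cdot\frac12\Big(\frac{3n}{q}\Big)^2\Big(\frac LN\Big)^2=\frac{9r^3m^2L^2}{2q}=\frac14 .
\]
Fix the kept routes so that the heavy vertices of $Q$ avoid $F$ with probability at least $1/2$, and condition on this event.
Each vertex is now heavy with probability at most $4q^2/N=1/(2L)$.
Lemma~\ref{lem:flow} gives a bundle of order $L$ with at most $r$ runs per route and no heavy vertex in $F$.
Together with the kept routes it forms the required collection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Set $L_m:=1$ and $L_j:=8\,(18r^3m^2L_{j+1}^2)^2L_{j+1}$ for $j=m-1,\dots,0$.
Define $g(k):=4s^2L_0$, which is at most $2^{2^{O(k)}}$.
Lemma~\ref{lem:bundles} gives $m$ bundles of order $L_0$, with at most $r/2$ runs per route.
Insert them one at a time using Lemma~\ref{lem:insert}, discarding surplus routes of the bundle to be inserted.
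After $j$ insertions we have a sparse collection of $j$ bundles of order $L_j$.
At the end there is one route for each piece.
Each vertex is light on at most two of these routes and heavy on at most two.
The resulting $k$ members have congestion at most four.
\end{proof}

\subsection{The edge version}

Subdivide every edge of $G$ by a \emph{midpoint}, and call the resulting graph $G'$.
The family remains weakly uncrossable, because an ear of one member that lies in another member has original vertices as its ends.
The edge packing LP is~\eqref{eq:lp} in $G'$ with constraints only at the midpoints.

For part~(a), take an optimum dual solution $y$ and extend it by zero to the other vertices.
The proof in Section~\ref{sec:transversal} deletes only vertices with $y_v>0$.
It therefore produces a set of midpoints, that is, an edge transversal.

For parts~(b) and~(c), the proof of Lemma~\ref{lem:geodesic} works unchanged with the smaller set of constraints.
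It gives an optimum solution supported on a geodesic family in $G'$.
Define a graph $G''$ on the midpoints.
For every two-edge path of $G'$ between midpoints, it has one edge with the same ends and the same length.
Cycles of $G'$ become cycles of $G''$, and short paths of $G''$ correspond to short paths of $G'$ between midpoints.
Hence the family is geodesic in $G''$, where the LP solution satisfies all vertex constraints.
Our proofs of~(b) and~(c) used nothing else.
Vertex congestion in $G''$ is edge congestion in $G$, so Theorem~\ref{thm:main} follows.

\end{document}
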